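\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\evensidemargin=\oddsidemargin \textwidth=160mm

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Bra}{{\mathcal B}_{r,\alpha}}
\newcommand{\ee}{{\mathbf e}}

\begin{document}

\title[A short proof of polynomial control for localized matrices]
{A short proof of polynomial control on weighted stability and inversion of localized matrices on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Shin and Sun proved that if a matrix in a Beurling algebra on a doubling graph is stable on one Muckenhoupt weighted space $\ell^p_w$, then it is stable on all of them, with polynomial control on the lower bounds. They also proved that these algebras admit polynomial norm-controlled inversion in $\B(\ell^p_w)$. We give a short, self-contained proof of both theorems. We test the stability inequality against an exponential weight, apply one slowly varying radial matrix to the result, and absorb the error. No covering, partition of unity, auxiliary algebra or Neumann series is needed. The proof also removes the generalized Beurling dimension from the hypotheses and lowers the exponent in the stability estimate.
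\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\G=(V,E)$ is a connected simple graph whose counting measure is doubling. The lattice graph ${\mathcal Z}^d$ is the model case. Given $1\le p<\infty$ and a positive function $w$ on $V$, we write $\ell^p_w$ for the space of sequences $c$ on $V$ with
$$\|c\|_{p,w}=\Big(\sum_{x\in V}|c(x)|^pw(x)\Big)^{1/p}<\infty,$$
and $\B(\ell^p_w)$ for its algebra of bounded operators. A matrix $A=(a(x,y))_{x,y\in V}$ has \emph{$\ell^p_w$-stability} if it lies in $\B(\ell^p_w)$ and its \emph{optimal lower stability bound}
$$\beta_{p,w}(A)=\inf_{0\ne c\in\ell^p_w}\frac{\|Ac\|_{p,w}}{\|c\|_{p,w}}$$
is positive.

For matrices with enough off-diagonal decay, unweighted stability does not depend on the exponent \cite{ABK,SS09,Tes}. Sun \cite{Sun} showed that for Beurling algebras on ${\mathcal Z}^d$ it does not depend on the choice of a Muckenhoupt weight either. Shin and Sun \cite{SS19} introduced the Beurling algebras $\Bra(\G)$ on graphs and compared the unweighted lower bounds polynomially. Fang, Shin and Sun \cite[Theorem 3.1]{FSS} then obtained a polynomial comparison of $\beta_{p,w}(A)$ and $\beta_{q,w'}(A)$ for all exponents and Muckenhoupt weights. Our first aim is a simpler proof of their theorem; see Theorem \ref{stability.thm} and Remark \ref{stability.rem}.

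\smallskip

A companion question is whether $A^{-1}$ inherits the decay of $A$, as in the noncommutative Wiener lemmas of \cite{Bas,Jaf,Sjo,Sun}. One speaks of \emph{norm-controlled inversion} when the decay norm of $A^{-1}$ is bounded in terms of the decay norm of $A$ and the operator norm of $A^{-1}$. Polynomial bounds of this kind appear in \cite{GK,SS19} for $\ell^2$, in \cite{FS} for unweighted $\ell^p$, and in \cite{Merz} for operator-valued matrices, by an adaptation of \cite{FS}. The result for $\Bra(\G)$ in $\B(\ell^p_w)$ is \cite[Theorem 4.1]{FSS}. Our argument proves it as well; see Theorem \ref{inverse.thm} and Remark \ref{inverse.rem}.

\smallskip

To our knowledge, \cite{FSS} contains the only earlier proof of these two weighted theorems. It selects a maximal $N$-disjoint set of vertices and a partition of unity, and builds a second family of Beurling algebras on that set, governed by a generalized dimension. The commutators of $A$ with the partition give a matrix in one of those algebras. Its Neumann series is summed there and transferred back to the graph.

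We replace this construction by one absorption. Suppose that $A$ has Beurling norm one and decays with order $s$, and that the graph has dimension $d<s$. For a large scale $N$, we take a radial matrix $K$ that varies slowly at scale $N$, dominates $N^s|a(x,y)|$ at distances greater than $N$, and satisfies $K^2\lesssim N^dK$. Put
$$g=K|Ac|+N^{-s}K|c|.$$
Stability, applied to $c$ times an exponential centered at $y$, bounds the mean of $|c|$ over the ball $B(y,N)$ by a multiple of $\kappa g(y)$, where $\kappa$ is a condition number. Applying $K$ to this bound gives
$$K|c|\lesssim \kappa N^dK|Ac|+\kappa N^{d-s}K|c|.$$
The last term is absorbed, and both theorems follow at once.

Several ingredients are borrowed. Commuting a localized matrix with a slowly varying multiplier is Sj\"ostrand's method \cite{Sjo}. The exponential multiplier goes back to Combes and Thomas \cite{CT}, and splitting off a banded part is standard \cite{Jaf,Tes}. The use of weighted local means, and the deduction of both theorems from a pointwise bound for $c$ in terms of $Ac$, come from \cite{FSS}. The profile of $K$ is a variant of a frequency envelope \cite{Tao}. Our contribution is to close the estimate directly on $K|c|$. No result of these papers is used in the proofs.

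Section \ref{prelim.sec} fixes the setting and records a weighted norm inequality. Section \ref{stability.sec} treats stability. Section \ref{inverse.sec} treats inversion and gives an example on the sharpness of the exponents. Theorem \ref{stability.thm} is proved in Section \ref{stability.sec}, and the remaining proofs are in Section \ref{proofs.sec}.

Notation: $\chi_F$ is the indicator of a set $F$, $\ee_y=\chi_{\{y\}}$, and $1/r+1/r'=1$. Absolute values, products and inequalities of sequences are pointwise, and inequalities of matrices are entrywise. A constant is \emph{absolute} if it depends only on $r$, $\alpha$ and the constants in \eqref{doubling} and \eqref{growth}. We write $X\lesssim Y$ if $X\le CY$ with $C$ absolute, and $X\approx Y$ if also $Y\lesssim X$.

\section{Preliminaries}\label{prelim.sec}

\subsection{Beurling dimension of a graph}
Let $\rho$ be the geodesic distance on $\G$, let $B(x,R)=\{y\in V:\rho(x,y)\le R\}$, and let $\mu$ be the counting measure. The doubling assumption is
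\begin{equation}\label{doubling}
\mu(B(x,2R))\le D(\mu)\,\mu(B(x,R)),\qquad x\in V,\ R>0.
\end{equation}
It implies polynomial growth,
\begin{equation}\label{growth}
\mu(B(x,R))\le D_\G(R+1)^d,\qquad x\in V,\ R\ge0.
\end{equation}
In \cite{FSS,SS19}, $d=d_\G$ is the least such exponent, called the \emph{Beurling dimension}. For us $d$ may be any positive number for which \eqref{growth} holds.

\subsection{Beurling algebras of matrices}
Fix $1\le r\le\infty$ and $\alpha>d/r'$, and set
$$s=\alpha+d/r,\qquad \delta=s-d=\alpha-d/r'>0.$$
For a matrix $A$, let $h_A(n)=\sup_{\rho(x,y)\ge n}|a(x,y)|$, with $\sup\emptyset=0$. The \emph{Beurling algebra} $\Bra(\G)$ consists of the matrices for which
\begin{equation}\label{norm}
\|A\|_{\Bra}=\begin{cases}
\big(\sum_{n\ge0}h_A(n)^r(n+1)^{sr-1}\big)^{1/r}&\text{if } r<\infty,\\[2pt]
\sup_{n\ge0}h_A(n)(n+1)^s&\text{if } r=\infty
\end{cases}
\end{equation}
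is finite. This norm is monotone in the absolute values of the entries. The numbers $\eta_j=2^{js}h_A(2^j-1)$, $j\ge0$, satisfy
\begin{equation}\label{dyadic}
|a(x,y)|\le 2^{-js}\eta_j\ \text{ if }\rho(x,y)+1\ge2^j,
\qquad\text{and}\qquad \|(\eta_j)\|_{\ell^r}\lesssim\|A\|_{\Bra}.
\end{equation}
The norm bound is immediate for $r=\infty$. For $r<\infty$, $\eta_0^r$ is the first term of the sum in \eqref{norm}. If $j\ge1$, the terms with $2^{j-1}\le n+1<2^j$ add up to at least a constant times $\eta_j^r$, because $h_A$ is nonincreasing.

\subsection{Weighted norm inequalities}
Write $w(B)=\sum_{x\in B}w(x)$. A positive function $w$ is a \emph{Muckenhoupt $A_p$-weight} if
$$A_p(w)=\sup_{\text{balls }B}\ \frac{w(B)}{\mu(B)}\Big(\frac1{\mu(B)}\sum_{x\in B}w(x)^{-1/(p-1)}\Big)^{p-1}<\infty,$$
where the last factor means $\max_B w^{-1}$ if $p=1$. Always $A_p(w)\ge1$. By H\"older's inequality,
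\begin{equation}\label{Ap}
w(B)^{1/p}\sum_{x\in B}|c(x)|\le A_p(w)^{1/p}\mu(B)\,\|\chi_Bc\|_{p,w}
\end{equation}
for all balls $B$ and sequences $c$. This is the only property of the weights that we use. It yields the following known bound (compare \cite{Sun} and \cite[Proposition 2.5]{FSS}), which we prove in Section \ref{bounded.pf}.

\begin{prop}\label{bounded.prop}
Let $1\le p<\infty$ and let $w$ be a Muckenhoupt $A_p$-weight. If a matrix $T$ satisfies $|T(x,y)|\le\tau_j$ whenever $2^j\le\rho(x,y)+1<2^{j+1}$, where $\tau_j\ge 0$, then
$$\|T\|_{\B(\ell^p_w)}\lesssim A_p(w)^{1/p}\sum_{j\ge0}2^{jd}\tau_j.$$
\end{prop}

Taking $\tau_j=2^{-js}\eta_j$ and using $s>d$, we obtain
\begin{equation}\label{Abounded}
\|A\|_{\B(\ell^p_w)}\lesssim A_p(w)^{1/p}\|A\|_{\Bra},\qquad A\in\Bra(\G).
\end{equation}

\section{Polynomial control on lower stability bounds}\label{stability.sec}

For $A\in\Bra(\G)$ with $\ell^p_w$-stability, define
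\begin{equation}\label{kappa}
\kappa=\frac{A_p(w)^{1/p}\|A\|_{\Bra}}{\beta_{p,w}(A)},\qquad
\Lambda(\kappa)=\begin{cases}
\kappa^{1/\min(1,\delta)}&\text{if }\delta\ne1,\\
\kappa\,(\ln(1+\kappa))^{1/r'}&\text{if }\delta=1.
\end{cases}
\end{equation}
The number $\kappa$ is unchanged when $A$ is rescaled, and $\kappa\gtrsim1$ by \eqref{Abounded}.

\begin{thm}\label{stability.thm}
Let $1\le r\le\infty$, $\alpha>d/r'$ and $1\le p,q<\infty$. Let $w$ be a Muckenhoupt $A_p$-weight and $w'$ a Muckenhoupt $A_q$-weight. If $A\in\Bra(\G)$ has $\ell^p_w$-stability, then it has $\ell^q_{w'}$-stability, and
\begin{equation}\label{stability.eq}
\frac{\beta_{p,w}(A)}{\beta_{q,w'}(A)}\lesssim A_q(w')^{1/q}A_p(w)^{1/p}\,\Lambda(\kappa)^{2d}.
\end{equation}
\end{thm}

\begin{rem}\label{stability.rem}
Theorem 3.1 of \cite{FSS} assumes $\alpha>\tilde d-d/r$, where the generalized Beurling dimension $\tilde d$ satisfies $d\le\tilde d\le\log_2D(\mu)$. This implies $\alpha>d/r'$. Its conclusion is \eqref{stability.eq} with $\Lambda(\kappa)^{2d}$ replaced by
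$$\kappa_0^{(\tilde d+d+1)/\min(1,\delta)},\qquad\text{where }\kappa_0=A_p(w)^{1/p}\kappa,$$
and with a further factor $(\ln\kappa_0)^{(2d+1)/r'}$ if $\delta=1$. That logarithm must be read as $\ln(1+\kappa_0)$, as in \cite[Theorem 4.1]{FSS}, since $\kappa_0=1$ for the identity matrix and the trivial weight. Now $1\lesssim\kappa\le\kappa_0$, so
$$\Lambda(\kappa)^{2d}\lesssim\kappa_0^{(2d+1)/\min(1,\delta)}$$
for every $\delta>0$. Thus Theorem \ref{stability.thm} contains \cite[Theorem 3.1]{FSS}, and the logarithmic factor there can be dropped.
\end{rem}

The proof uses two lemmas, proved in Sections \ref{majorant.pf} and \ref{key.pf}. The first only smooths the tail of $A$ and does not involve stability.

\begin{lem}\label{majorant.lem}
Let $\|A\|_{\Bra}=1$ and let $N\ge2$ be a power of two. There is a symmetric matrix $K=K_N$ with positive entries and with $K(x,x)\ge1$ such that, for all $x,y,z\in V$:
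\begin{itemize}
\item[(i)] $|a(x,y)|\lesssim N^{-s}K(x,y)$ if $\rho(x,y)>N$;
\item[(ii)] $K(x,z)\le(1+\rho(x,y)/N)^{s+1}K(y,z)$;
\item[(iii)] $\|K\|_{\B(\ell^q_{w'})}\lesssim A_q(w')^{1/q}N^d$ for all $1\le q<\infty$ and $A_q$-weights $w'$;
\item[(iv)] $K^2\lesssim N^dK$;
\item[(v)] $\|K\|_{\Bra}\lesssim N^s$.
\end{itemize}
\end{lem}

The second is the absorption described in the introduction.

\begin{lem}\label{key.lem}
Let $1\le p<\infty$, let $w$ be a Muckenhoupt $A_p$-weight, and let $A$ have $\ell^p_w$-stability and $\|A\|_{\Bra}=1$. There is a power of two $N$ with $2\le N\lesssim\Lambda(\kappa)$ such that $K=K_N$ satisfies
\begin{equation}\label{key.eq}
|c|\le K|c|\lesssim\kappa N^dK|Ac|\qquad\text{for all }c\in\ell^p_w.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{stability.thm}]
We may assume $\|A\|_{\Bra}=1$. For finitely supported $c$, \eqref{key.eq} and Lemma \ref{majorant.lem}(iii) give
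$$\|c\|_{q,w'}\lesssim A_q(w')^{1/q}\kappa N^{2d}\|Ac\|_{q,w'}.$$
Such sequences are dense in $\ell^q_{w'}$, and $A$ is bounded there by \eqref{Abounded}. So the inequality holds on all of $\ell^q_{w'}$. Since $\kappa=A_p(w)^{1/p}/\beta_{p,w}(A)$ and $N\lesssim\Lambda(\kappa)$, this proves \eqref{stability.eq}.
\end{proof}

\section{Norm-controlled inversion}\label{inverse.sec}

If $A$ is invertible on $\ell^p_w$, then $\beta_{p,w}(A)=1/\|A^{-1}\|_{\B(\ell^p_w)}$. Applying Lemma \ref{key.lem} to the columns of $A^{-1}$ gives the next theorem; see Section \ref{inverse.pf}.

\begin{thm}\label{inverse.thm}
Let $1\le r\le\infty$, $\alpha>d/r'$ and $1\le p<\infty$, and let $w$ be a Muckenhoupt $A_p$-weight. If $A\in\Bra(\G)$ is invertible in $\B(\ell^p_w)$, then $A^{-1}\in\Bra(\G)$ and
\begin{equation}\label{inverse.eq}
\|A^{-1}\|_{\Bra}\lesssim A_p(w)^{1/p}\|A^{-1}\|_{\B(\ell^p_w)}\,\Lambda(\kappa)^{\alpha+d(1+1/r)},
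\end{equation}
where $\kappa=A_p(w)^{1/p}\|A\|_{\Bra}\|A^{-1}\|_{\B(\ell^p_w)}$.
\end{thm}

\begin{rem}\label{inverse.rem}
Theorem 4.1 of \cite{FSS} is \eqref{inverse.eq} under the assumption $\alpha>\tilde d-d/r$, with $\kappa$ replaced by $\kappa_0\ge\kappa$. It therefore follows from Theorem \ref{inverse.thm}. The logarithmic factors agree because $\alpha+d(1+1/r)=2d+1$ when $\delta=1$. For unweighted $\ell^2$ on an Ahlfors regular graph, \cite{SS19} gives the smaller exponent $\alpha+d/r$.
\end{rem}

We end the section by showing that, for $\delta>1$, neither exponent in \eqref{stability.eq} and \eqref{inverse.eq} can be lowered if all $p,q,w,w'$ are to be covered.

\begin{ex}
Let $\G={\mathcal Z}^d$, $p=q=1$, $\delta>1$ and $0\le\gamma<d$. Implied constants in this example may depend on $\gamma$. For an integer $M\ge1$, put $z_j=(j,0,\dots,0)$, $0\le j\le M$, and
$$w(x)=(1+\rho(x,z_0))^{-\gamma},\qquad w'(x)=(1+\rho(x,z_M))^{-\gamma}.$$
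These are the standard power $A_1$-weights, and $A_1(w')=A_1(w)$ does not depend on $M$. Set $u_j=\ee_{z_j}/w(z_j)$ and define
$$Au_j=u_j-u_{j+1}\ \ (0\le j<M),\qquad Au_M=u_M/M,\qquad A\ee_x=\ee_x\ \text{ for all other }x.$$
The matrix $A$ has bandwidth one and entries bounded by $2^\gamma$, so $\|A\|_{\Bra}\approx1$. The $u_j$ are unit vectors of $\ell^1_w$, and
$$A^{-1}u_j=\sum_{j\le i<M}u_i+Mu_M.$$
Hence $\|A^{-1}\|_{\B(\ell^1_w)}=2M$ and $\Lambda(\kappa)=\kappa\approx M$. Moreover $A^{-1}(z_M,z_0)=M(M+1)^\gamma$. This entry alone gives $\|A^{-1}\|_{\B(\ell^1_{w'})}\ge M^{1+2\gamma}$ and $h_{A^{-1}}(n)\ge M^{1+\gamma}$ for $n\le M$. Therefore
$$\frac{\beta_{1,w}(A)}{\beta_{1,w'}(A)}\gtrsim\kappa^{2\gamma}
\qquad\text{and}\qquad
\|A^{-1}\|_{\Bra}\gtrsim\|A^{-1}\|_{\B(\ell^1_w)}\,\kappa^{\alpha+d/r+\gamma}.$$
Here $M$ is arbitrarily large and $\gamma$ is arbitrarily close to $d$.
\end{ex}

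\section{Proofs}\label{proofs.sec}

\subsection{Proof of Proposition \ref{bounded.prop}}\label{bounded.pf}
For $R\ge1$, let $S_Rc(x)=\sum_{y\in B(x,R)}|c(y)|$. Apply \eqref{Ap} to $\chi_{B(x,R)}c$ on the ball $B(x,2R)$. This ball contains $B(y,R)$ for every $y\in B(x,R)$, so \eqref{growth} gives
$$(S_Rc(x))^p\le A_p(w)\big(D_\G(2R+1)^d\big)^p\sum_{y\in B(x,R)}\frac{|c(y)|^pw(y)}{w(B(y,R))}.$$
Multiply by $w(x)$ and sum over $x$. The denominators cancel, and we get
$$\|S_Rc\|_{p,w}\lesssim A_p(w)^{1/p}R^d\|c\|_{p,w}.$$
It remains to note that $\sum_y|T(x,y)c(y)|\le\sum_{j\ge0}\tau_jS_{2^{j+1}}c(x)$. \qed

\subsection{Proof of Lemma \ref{majorant.lem}}\label{majorant.pf}
Write $N=2^J$. Put $\theta_J=1+\eta_J$, and $\theta_j=\eta_j$ for $j>J$. Then $\|(\theta_j)\|_{\ell^r}\lesssim1$ by \eqref{dyadic}. Define
$$K(x,y)=k(\rho(x,y)),\qquad k(t)=N^s\sup_{j\ge J}\frac{2^j\theta_j}{(2^j+t)^{s+1}},\quad t\ge0.$$
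The term $j=J$ shows that $k>0$ and $k(0)\ge1$. Since $2^j\ge N$, a termwise inspection shows that
\begin{equation}\label{k}
k\text{ is nonincreasing},\qquad (N+t)^{s+1}k(t)\text{ is nondecreasing},\qquad k(t)\lesssim(1+t/N)^{-s}.
\end{equation}

(i) If $t=\rho(x,y)>N$, choose $j\ge J$ with $2^j\le t+1<2^{j+1}$. Then $k(t)\ge3^{-s-1}N^s2^{-js}\eta_j$, and \eqref{dyadic} applies.

(ii) The two monotonicity properties in \eqref{k} give $k(t)\le(1+|t-t'|/N)^{s+1}k(t')$ for all $t,t'\ge0$. Take $t=\rho(x,z)$ and $t'=\rho(y,z)$.

(iii) Use Proposition \ref{bounded.prop} with $\tau_j=k(2^j-1)\lesssim\min(1,(N/2^j)^s)$. Since $s>d>0$, we have $\sum_j2^{jd}\tau_j\lesssim N^d$.

(iv) One of $\rho(x,y)$ and $\rho(y,z)$ is at least $\rho(x,z)/2$, and $k(t/2)\le2^{s+1}k(t)$ by \eqref{k}. Hence
$$K(x,y)K(y,z)\le2^{s+1}K(x,z)\big(K(x,y)+K(y,z)\big).$$
Now sum over $y$. The row and column sums of $K$ are $\lesssim N^d$, by symmetry and (iii) with $q=1$ and $w'=1$.

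(v) We have $h_K(n)\le k(n)$. For $r=\infty$, the claim follows from the last bound in \eqref{k}. For $r<\infty$, replace the supremum over $j$ by a sum:
$$\|K\|_{\Bra}^r\le N^{sr}\sum_{j\ge J}\theta_j^r\sum_{n\ge0}\frac{2^{jr}(n+1)^{sr-1}}{(2^j+n)^{(s+1)r}}\lesssim N^{sr}.$$
Indeed, the inner sum is at most $2^{-jsr}\sum_{n<2^j}(n+1)^{sr-1}+2^{jr}\sum_{n\ge2^j}(n+1)^{-r-1}\lesssim1$. \qed

\subsection{Proof of Lemma \ref{key.lem}}\label{key.pf}
Write $\beta=\beta_{p,w}(A)$ and $\|\cdot\|=\|\cdot\|_{p,w}$, and note that $A_p(w)^{1/p}=\kappa\beta$. For a power of two $N\ge2$, put
$$\varepsilon_N=\big\|\big(2^{-j\delta}\min(1,2^j/N)\big)_{j\ge0}\big\|_{\ell^{r'}}.$$
Splitting this sequence at $2^j=N$, we find
\begin{equation}\label{eps}
N^{-\delta}\le\varepsilon_N\lesssim\begin{cases}N^{-\min(1,\delta)}&\text{if }\delta\ne1,\\ N^{-1}(\ln N)^{1/r'}&\text{if }\delta=1.\end{cases}
\end{equation}
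Let $N\ge2$ be the least power of two with $\kappa\varepsilon_N\le\varepsilon$. Here $\varepsilon>0$ is a small absolute constant, fixed in Steps 1 and 3 below. The constants in the three steps do not depend on it.

This choice satisfies $N\lesssim\Lambda(\kappa)$. If $N=2$, this holds because $\kappa\gtrsim1$. Otherwise $\kappa\varepsilon_{N/2}>\varepsilon$, and \eqref{eps} gives the claim for $\delta\ne1$. For $\delta=1$ it gives $N\lesssim\kappa(\ln N)^{1/r'}$. Then $N\lesssim\kappa^2$, so $\ln N\lesssim\ln(1+\kappa)$, and the claim follows again.

Fix $0\ne c\in\ell^p_w$ and set
$$g=K|Ac|+N^{-s}K|c|.$$
By \eqref{Abounded} and Lemma \ref{majorant.lem}(iii), both terms belong to $\ell^p_w$. In particular they are finite everywhere. By parts (ii) and (iv) of that lemma,
\begin{equation}\label{g}
g(z)\le(1+\rho(y,z)/N)^{s+1}g(y)\quad(y,z\in V),\qquad\text{and}\qquad Kg\lesssim N^dg.
\end{equation}

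\smallskip
\emph{Step 1: testing stability.} Fix $y\in V$ and let $\phi(z)=e^{-\rho(y,z)/N}$. With $t=\rho(z,z')$, we have
$$|\phi(z')-\phi(z)|\le\begin{cases}(e^{t/N}-1)\phi(z')\le2(t/N)\phi(z')&\text{if }t\le N,\\ \phi(z')+\phi(z)&\text{if }t>N.\end{cases}$$
Insert this in the identity
$$A(\phi c)(z)=\phi(z)(Ac)(z)+\sum_{z'\in V}a(z,z')\big(\phi(z')-\phi(z)\big)c(z').$$
Using $|Ac|\le K|Ac|$ and Lemma \ref{majorant.lem}(i) for the terms that carry the factor $\phi(z)$, we obtain
$$|A(\phi c)|\lesssim\phi g+T(\phi|c|),\qquad\text{where }T(z,z')=|a(z,z')|\min(1,\rho(z,z')/N).$$
Proposition \ref{bounded.prop}, \eqref{dyadic} and H\"older's inequality give
$$\|T\|_{\B(\ell^p_w)}\lesssim\kappa\beta\sum_{j\ge0}\eta_j2^{-j\delta}\min(1,2^j/N)\lesssim\kappa\beta\varepsilon_N\le\varepsilon\beta.$$
Thus $\beta\|\phi c\|\le\|A(\phi c)\|\lesssim\|\phi g\|+\varepsilon\beta\|\phi c\|$. If $\varepsilon$ is small enough, then
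\begin{equation}\label{step1}
\beta\|\phi c\|\lesssim\|\phi g\|.
\end{equation}

\smallskip
\emph{Step 2: removing the weight $w$.} Let $B_i=B(y,iN)$ for $i\ge1$, and let $\sigma=\sum_{z\in B_1}|c(z)|$. By \eqref{g},
$$\phi g\le g(y)\sum_{i\ge1}e^{1-i}(1+i)^{s+1}\chi_{B_i}.$$
Apply \eqref{Ap} to $\chi_{B_1}c$ on the ball $B_i$. By \eqref{doubling} and the bound $\chi_{B_1}\le e\phi$,
$$\sigma\|\chi_{B_i}\|=\sigma\,w(B_i)^{1/p}\le\kappa\beta\,\mu(B_i)\|\chi_{B_1}c\|\lesssim\kappa\beta\,i^{\log_2D(\mu)}\mu(B_1)\|\phi c\|.$$
Summing over $i$ and using \eqref{step1}, we get
$$\sigma\beta\|\phi c\|\lesssim\sigma\|\phi g\|\lesssim\kappa\beta\,\mu(B_1)\,g(y)\,\|\phi c\|.$$
Since $0<\|\phi c\|<\infty$ and $y$ was arbitrary, it follows that
\begin{equation}\label{step2}
\frac1{\mu(B(y,N))}\sum_{z\in B(y,N)}|c(z)|\lesssim\kappa g(y),\qquad y\in V.
\end{equation}

\smallskip
\emph{Step 3: absorption.} If $y\in B(z,N)$, then $K(x,z)\le2^{s+1}K(x,y)$ by Lemma \ref{majorant.lem}(ii) and symmetry. Also $\mu(B(y,N))\le\mu(B(z,2N))\le D(\mu)\mu(B(z,N))$. Averaging over these $y$ gives
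$$K(x,z)\lesssim\sum_{y\in B(z,N)}\frac{K(x,y)}{\mu(B(y,N))}.$$
Multiply by $|c(z)|$, sum over $z$, and interchange the sums. By \eqref{step2} and \eqref{g},
$$K|c|\lesssim\kappa Kg\lesssim\kappa N^dg=\kappa N^dK|Ac|+\kappa N^{-\delta}K|c|.$$
Here $\kappa N^{-\delta}\le\varepsilon$ by \eqref{eps}, and $K|c|$ is finite. So the last term can be moved to the left if $\varepsilon$ is small enough. Finally, $|c|\le K|c|$ because $K(x,x)\ge1$. This proves \eqref{key.eq}. \qed

\subsection{Proof of Theorem \ref{inverse.thm}}\label{inverse.pf}
We may assume $\|A\|_{\Bra}=1$. Taking $c=A^{-1}\ee_y\in\ell^p_w$ in \eqref{key.eq} gives
$$|A^{-1}(x,y)|\lesssim\kappa N^dK(x,y),\qquad x,y\in V.$$
By Lemma \ref{majorant.lem}(v),
$$\|A^{-1}\|_{\Bra}\lesssim\kappa N^{d+s}\lesssim\kappa\,\Lambda(\kappa)^{\alpha+d(1+1/r)}.$$
Since $\kappa=A_p(w)^{1/p}\|A^{-1}\|_{\B(\ell^p_w)}$, this is \eqref{inverse.eq}. \qed

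\end{document}
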